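# Optimal Topological Robustness of Quantum Network Nonlocality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum distribution on a network is topologically robust if it stays nonlocal when the classical model is given a stronger network. We determine exactly how far this robustness can go. For every quantum network we construct a single distribution, without inputs, that is nonlocal on all classical networks except those able to simulate every distribution of the quantum network. We characterize these exceptions combinatorially. For a ring of $N$ parties, it is enough that each classical source reaches at most $\lceil\log_2N\rceil$ parties, wherever they are, and this bound is tight. If every pair of parties shares a bipartite quantum source, a classical simulation requires a source common to all $N$ parties. The results hold for Werner states of any visibility $V\ge3/4$, independently of $N$. They hold with total variation distance arbitrarily close to one, and against classical sources with any prescribed finite amount of correlation.

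---

Independent sources of entanglement can produce nonlocal correlations even when each party performs one fixed measurement [1–3]. Proofs of this effect usually compare the quantum experiment with classical models on the same network. However, the users of a large network may have little information about which sources reach which parties.

Boreiri, Kriváchy, Sekatski, Girardin and Brunner [4] showed that nonlocality can survive such ignorance, and called this topological robustness. They proved that a distribution on the $N$-party ring remains nonlocal if only the topology around two or three given neighbouring parties is trusted. Their proofs use the rigidity of token counting [3] and require noiseless states and independent sources. They left the treatment of noise and of correlated sources open.

Here we ask for the weakest possible assumption. Given a quantum network, against which classical networks can it demonstrate nonlocality? We give a complete answer. Some classical networks can sample the outputs one after another along a tree, and these reproduce everything that the quantum network can do. We show that one quantum distribution rules out all other classical networks at once. The proof covers noisy quantum sources and correlated classical ones.

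We first illustrate the sampling strategy on the square network, where it settles a case studied numerically in Ref. [4]. We then state the general result and apply it to rings and fully connected networks. Our construction does not use rigidity. It combines a Bell test relayed through the network with a Ramsey argument that removes the inputs. It uses a finite but enormous number of qubits and outcomes, so it establishes the limits of the phenomenon and is not an experimental proposal.

## I. Setting and illustrative example

Consider parties $A_1,\dots,A_N$ with outputs $a_1,\dots,a_N$, and write $[N]=\{1,\dots,N\}$. We identify a source with the set $S\subseteq[N]$ of outputs that it can influence. A network is a family of such sets covering $[N]$. A distribution is *local on the network* $\mathcal H$ if

$$P_L(a_1,\dots,a_N)=\mathbb E\Big[\prod_{j=1}^N p\big(a_j\,\big|\,(\lambda_S)_{S\in\mathcal H,\,S\ni j}\big)\Big],\tag{1}$$

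with independent variables $\lambda_S$. This includes models in which parties merge: one gives each member of the group all the variables available to the group.

We also allow the $\lambda_S$ to have a joint law $\mu$ that differs from the product $\nu$ of its marginals. Their *total correlation* is the relative entropy $D(\mu\|\nu)$, in bits. Distributions are compared in the total variation distance $d(P,P')=\max_{\mathcal E}|P(\mathcal E)-P'(\mathcal E)|$, where $\mathcal E$ runs over events.

In a quantum model on a network $\mathcal G$, the sources distribute independent quantum states and each party performs a fixed measurement. As an example, take the square $\mathcal G=\{\{1,2\},\{2,3\},\{3,4\},\{4,1\}\}$.

**Result 1.** Every quantum distribution $P$ on the square is local on the network $\{\{1,2,3\},\{1,3,4\}\}$.

*Proof.* The parties $A_2$ and $A_4$ share no source, so $P(a_2,a_4)=P(a_2)P(a_4)$. Let the first classical source sample $a_2$ and a uniform random number, and let the second sample $a_4$. The parties $A_1$ and $A_3$ receive all of this. They use the random number to draw the same sample from $P(a_1,a_3|a_2,a_4)$. $\square$

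In particular, every such distribution is local on the network of four tripartite sources, network (d) of Ref. [4]. The numerical search reported there suggested nonlocality on this network. Such a search only bounds the distance to the local set from above, and Result 1 shows that this distance is zero.

If a four-party network supports neither the strategy of Result 1 nor its rotated version, then up to rotation it is no stronger than $\{\{1,2\},\{1,3,4\},\{2,3,4\}\}$. On that network nonlocality was proven in Ref. [4]. So for the square, sequential sampling is the only obstacle to topological robustness. We now show that the same is true of every network.

## II. Optimal topological robustness for arbitrary networks

Call two parties *neighbours* if they share a source of $\mathcal G$. An *elimination forest* of $\mathcal G$ is a rooted forest with vertex set $[N]$ in which, of any two neighbours, one is an ancestor of the other. A *branch* is the set of vertices on a path from a root to a leaf. The minimum, over elimination forests, of the size of the largest branch is the *treedepth* [5].

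We say that $\mathcal H$ **dominates** $\mathcal G$ if $\mathcal G$ has an elimination forest each of whose branches is contained in a source of $\mathcal H$. In Result 1 the forest has root $1$, followed by $3$, whose children are $2$ and $4$.

Our quantum sources only distribute copies of the two-qubit Werner state

$$\rho_V=V|\phi^+\rangle\langle\phi^+|+(1-V)\,\mathbb 1/4$$

between neighbours, where $|\phi^+\rangle=(|00\rangle+|11\rangle)/\sqrt2$.

**Result 2.** Fix a network $\mathcal G$, a visibility $V\ge3/4$, and numbers $0<\varepsilon<1$ and $0\le I<\infty$. There is a quantum distribution $P_Q$ on $\mathcal G$, with finitely many outcomes and obtained from finitely many copies of $\rho_V$, such that the following holds for every network $\mathcal H$.

*(i)* If $\mathcal H$ dominates $\mathcal G$, then all quantum distributions on $\mathcal G$ are local on $\mathcal H$.

*(ii)* Otherwise, $d(P_Q,P_L)\ge1-\varepsilon$ for every model (1) on $\mathcal H$, even if its sources have total correlation up to $I$.

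*Sketch of the proof.* The full proof is in Appendices A–C. Part (i) extends Result 1 by sampling from the leaves to the roots. Part (ii) has three steps.

Suppose first that each party has an input, carried by one source of $\mathcal H$. If every connected set of parties had a member who sees all the inputs of that set, removing such members recursively would show that $\mathcal H$ dominates $\mathcal G$. So there is a connected set $C$ in which everybody misses some input.

Next we build a game that exposes this. The two halves of a magic square test are each teleported through all of $C$, along channels selected by the inputs. The row and the column are then functions of all the inputs. Quantum players win with probability at least $0.99$. Classical players who each miss an input win with probability at most $0.9$.

Finally we remove the inputs. Each party outputs a random label, and a copy of the game is played for every way of converting labels into inputs. In a classical model the labels can depend on the sources in a complicated way. A Ramsey argument finds a product set of source values on which each label determines the value of one source. On this set the bound for the game applies.

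The same distribution certifies entanglement under the same minimal assumption. Let $E_R(\rho)$ be the infimum of $D(\rho\|\sigma)$ over fully separable states $\sigma$.

**Result 2'.** If $\mathcal H$ does not dominate $\mathcal G$, the source states of any quantum model of $P_Q$ on $\mathcal H$ satisfy

$$\sum_{S\in\mathcal H}E_R(\rho_S)\ge\log_2\frac1{2\varepsilon}.$$

The proof is in Appendix D. We now make the criterion explicit for two families of networks.

**Result 3.** Let $\mathcal G$ be the ring of $N\ge3$ parties. The conclusion of Result 2(ii) holds whenever $\mathcal H$ satisfies at least one of the following conditions.

*(a)* Every source reaches at most $\lceil\log_2N\rceil$ parties.

*(b)* There is a party all of whose sources reach at most two parties.

*(c)* No source contains $\{1,2,3\}$, and no source contains $\{N,1,2\}$.

For $N\ge4$ these conditions are sharp. If the bound in (a) or (b) is raised by one, or either half of (c) is dropped, some admissible network simulates all quantum distributions on the ring.

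If instead $\mathcal G$ has a bipartite source for every pair of parties, the conclusion of Result 2(ii) holds for every $\mathcal H$ without a source common to all $N$ parties.

*Sketch of the proof.* Details are in Appendix D. The ring has treedepth $\lceil\log_2N\rceil+1$. Each branch of any of its elimination forests has at least three vertices, and some branch contains one of the triples in (c). For the fully connected network, every elimination forest is a single path.

## III. Discussion

The two configurations treated in Ref. [4] are special cases of Result 3. The three-party configuration satisfies (b), which does not even require knowing which party is the trusted one or whom its sources reach. The two-party configuration satisfies (c), and was covered in Ref. [4] only for $N\not\equiv2\pmod4$. Condition (c) alone could also be handled by Fritz's embedding of a Bell test [1].

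Condition (a) needs no trusted neighbourhood. For example, a ring of five parties defeats a classical model with all ten tripartite sources. By Result 2(i), no choice of states and measurements can enlarge the family of networks that we exclude.

Noise-robust proofs [6] and proofs that tolerate correlated sources [7] were known for the triangle with trusted topology. Result 2 gives both properties for arbitrary networks under the weakest topological assumption. It also tolerates a variable shared by all parties, provided its entropy is bounded in advance (Appendix A).

Other comparisons of causal structures are related to ours. Inclusions between classical models are studied in Ref. [8]. Ref. [9] gives examples of quantum correlations that become classical in another structure, a phenomenon of which Result 2(i) is an instance. Ref. [10] excludes general resources shared by $N-1$ parties, but uses an $N$-partite quantum source. Sampling separations for shallow circuits restrict either the number of random bits that each output reads [11] or the geometric range of the classical model [12]. We impose neither restriction.

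Our game also answers a question about ordinary Bell scenarios. Chaves, Cavalcanti and Aolita [13] classified tripartite models in which outputs may depend on other parties' inputs. They established quantum violations for all nontrivial classes but one. In this "circle" class each party learns the input of one neighbour. Every party therefore misses an input, so Theorem 1 in Appendix B gives a quantum violation of this class.

## IV. Conclusion

We have shown that a classical network simulates a quantum network exactly when it dominates it. In all other cases the simulation fails almost maximally, and one distribution, obtained from noisy bipartite states, witnesses all these failures.

Several questions remain. The distributions of Ref. [4] need only two qubits and four outcomes per party, and it would be valuable to reach optimal robustness with comparable resources. Our noise model concerns the sources, while the local operations are ideal. The threshold $3/4$ comes from the hashing bound, and we do not claim that it is optimal. Finally, we have not addressed the certification of randomness, which Ref. [4] achieves under stronger assumptions on the topology.

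## References

[1] T. Fritz, New J. Phys. **14**, 103001 (2012).

[2] M.-O. Renou, E. Bäumer, S. Boreiri, N. Brunner, N. Gisin and S. Beigi, Phys. Rev. Lett. **123**, 140401 (2019).

[3] M.-O. Renou and S. Beigi, *Network nonlocality via rigidity of token-counting and color-matching*, arXiv:2202.00905.

[4] S. Boreiri, T. Kriváchy, P. Sekatski, A. Girardin and N. Brunner, *Topologically robust quantum network nonlocality*, arXiv:2406.09510.

[5] J. Nešetřil and P. Ossona de Mendez, Eur. J. Combin. **27**, 1022 (2006).

[6] S. Boreiri, B. Ulu, N. Brunner and P. Sekatski, *Noise-robust proofs of quantum network nonlocality*, arXiv:2311.02182.

[7] I. Šupić, J.-D. Bancal and N. Brunner, Phys. Rev. Lett. **125**, 240403 (2020).

[8] M. M. Ansanelli, E. Wolfe and R. W. Spekkens, arXiv:2502.07891.

[9] S. Khanna, M. F. Pusey and R. Colbeck, *Spurious quantum correlations*, arXiv:2609.04157.

[10] X. Coiteux-Roy, E. Wolfe and M.-O. Renou, Phys. Rev. Lett. **127**, 200401 (2021); Phys. Rev. A **104**, 052207 (2021).

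[11] D. Grier, D. M. Kane, J. Morris, A. Ostuni and K. Wu, *Quantum advantage from sampling shallow circuits: beyond hardness of marginals* (2025).

[12] F. Hu and X. Gao, arXiv:2611.21840.

[13] R. Chaves, D. Cavalcanti and L. Aolita, Quantum **1**, 23 (2017).

[14] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and W. K. Wootters, Phys. Rev. A **54**, 3824 (1996).

[15] N. D. Mermin, Phys. Rev. Lett. **65**, 3373 (1990); A. Peres, Phys. Lett. A **151**, 107 (1990); P. K. Aravind, Am. J. Phys. **72**, 1303 (2004).

[16] L. Vaidman, Phys. Rev. Lett. **90**, 010402 (2003).

[17] L. Babai, N. Nisan and M. Szegedy, J. Comput. Syst. Sci. **45**, 204 (1992).

[18] K.-M. Chung, Y. Shi and X. Wu, *Physical randomness extractors*, arXiv:1402.4797.

[19] P. Erdős and R. Rado, J. London Math. Soc. **25**, 249 (1950).

[20] P. Erdős, Israel J. Math. **2**, 183 (1964).

## Appendix A: Networks, elimination forests and preliminary results

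### 1. Local models

Sources that reach the same set of parties can be merged, which does not increase the total correlation. Hence a network has $n<2^N$ sources. A party's private randomness can be added to one of its sources without changing the total correlation. We therefore take each $a_j$ to be a measurable function of $(\lambda_S)_{S\ni j}$.

Suppose that all parties also see a discrete variable $\Lambda$, conditionally on which the sources are independent. Appending $\Lambda$ to each source gives a model with total correlation $(n-1)H(\Lambda)$. So Result 2(ii) applies whenever $H(\Lambda)\le2^{-N}I$.

### 2. Proof of Result 2(i)

Let $P$ be a quantum distribution on $\mathcal G$, and take an elimination forest whose branches lie in sources of $\mathcal H$. Let $U_j$ consist of $j$ and its descendants. No source of $\mathcal G$ meets two disjoint sets $U_i$ and $U_{i'}$. Hence the outputs of pairwise disjoint subtrees are mutually independent under $P$.

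For each $j$, place an independent uniform random number $\omega_j$ in a source of $\mathcal H$ that contains $j$ and all its ancestors. Working upwards from the leaves, use $\omega_j$ to sample $a_j$ from $P(a_j|a_{U_j\setminus\{j\}})$. Then $a_j$ is a function of $(\omega_i)_{i\in U_j}$, and $A_j$ receives all these numbers.

Assume inductively that the subtree of each child of $j$ has the correct distribution. These subtrees use disjoint sets of random numbers, so they are independent, as they are under $P$. Thus $a_{U_j\setminus\{j\}}$ has the correct distribution, and so does $a_{U_j}$. The same independence argument, applied to the roots, shows that the model reproduces $P$. $\square$

### 3. Networks that do not dominate

Let $\mathcal C$ be the family of sets of at least two parties that are connected in the neighbour graph of $\mathcal G$.

**Lemma 1.** Suppose that $\mathcal H$ does not dominate $\mathcal G$. For each party $j$, choose any source $S(j)\in\mathcal H$ containing $j$. Then there are $C\in\mathcal C$ and a map $\pi:C\to C$ such that $j\notin S(\pi(j))$ for all $j\in C$.

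*Proof.* Otherwise every nonempty connected set $C$ has a member that belongs to $S(i)$ for all $i\in C$; for singletons this is automatic. In each connected component, choose such a member as a root. Delete it, repeat the procedure on the components that remain, and attach their roots as its children.

Two neighbours stay in the same component until one of them is deleted, so the result is an elimination forest. Each ancestor of a leaf $i$ was chosen from a set containing $i$, and so lies in $S(i)$. Thus the branch of $i$ is contained in $S(i)$, and $\mathcal H$ dominates $\mathcal G$, a contradiction. $\square$

## Appendix B: The relayed magic square game

In this appendix the parties have inputs.

**Theorem 1.** Let $V\ge3/4$. There is a finite set $Z$ with $|Z|\ge2$ and, for each $C\in\mathcal C$, a game for the parties in $C$ with independent uniform inputs $z_j\in Z$ and finitely many outputs, such that:

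1. Using copies of $\rho_V$ shared by neighbours, the parties win with probability at least $0.99$ for every choice of inputs.
2. Let $\pi:C\to C$ be any map. If the output of each $j\in C$ is a function of the inputs that does not depend on $z_{\pi(j)}$, the winning probability is at most $0.9$.

By convexity, the second bound also holds with shared randomness.

### 1. Noisy links

**Lemma 2.** For $V\ge3/4$ and $\gamma>0$ there is $r\ge2$ such that $r$ copies of $\rho_V$ implement the following *link* without communication. The sender inserts two qubits and obtains a string of $2r$ bits. The receiver obtains two qubits and a string of $r-2$ bits. The inserted qubits arrive up to a Pauli operator, which equals a fixed function of the two strings except with probability at most $\gamma$.

*Proof.* The state $\rho_V$ is $|\phi^+\rangle$ subjected to a random Pauli error, with probabilities $(1-p,p/3,p/3,p/3)$ and $p=3(1-V)/4\le3/16$. The entropy of this distribution is at most $4-\frac{13}{16}\log_213$, which is less than $1$ because $13^{13}>2^{48}$.

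The hashing bound [14] states that, for independent Pauli errors of entropy below $1$, there are stabilizer codes of positive rate for which the syndrome identifies the error, up to a stabilizer, with probability tending to one. Fixing surplus logical qubits to $|0\rangle$, we obtain a code with two logical qubits, some length $r$, and failure probability at most $\gamma$. Let $U$ be its Clifford encoder.

The sender applies $U$ to the two qubits and $r-2$ ancillas in state $|0\rangle$. She teleports the $r$ qubits and keeps the Bell outcomes. The receiver holds the encoded state acted on by $EF$, where $E$ is the error and $F$ is a Pauli operator fixed by the Bell outcomes. He applies $U^\dagger$ and measures the ancillas.

This yields the syndrome of $EF$. It leaves the two qubits acted on by the corresponding tensor factor of the Pauli operator $U^\dagger EFU$. The two strings determine $F$ and the syndrome of $E$, and hence determine this factor unless decoding fails. $\square$

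We fix $\gamma=1/(400N)$ and set $q=2^{3r}$.

### 2. The game and its quantum strategy

In the magic square game [15], Alice receives $x\in[3]$ and returns $u\in\{\pm1\}^3$ with product $+1$. Bob receives $y\in[3]$ and returns $u'\in\{\pm1\}^3$ with product $-1$. They win if $u_y=u'_x$. Deterministic local strategies win for at most eight of the nine pairs $(x,y)$. With two Bell pairs the players always win, each measuring three commuting Pauli observables whose product is $\pm\mathbb 1$.

Fix $C\in\mathcal C$ and a walk $j_0,\dots,j_m$ along neighbours in $C$ that visits every member of $C$. Traversing a spanning tree gives $m\le2N$. The inputs are $z_j=(X_j,Y_j)\in Z=[K]\times[K']$, and we write $X=(X_j)_{j\in C}$ and $Y=(Y_j)_{j\in C}$. The row and column are

$$x=g(X),\qquad y=g'(Y).$$

The numbers $K,K'$ and the functions $g,g'$ are chosen in the next subsection.

Following an idea of Vaidman [16], the parties encode their inputs in the choice of teleportation channel. For each $1\le t\le m$ and each *address* $\alpha\in[K]^t$, there is a link from $j_{t-1}$ to $j_t$. The strategy is as follows.

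* Party $j_0$ prepares two Bell pairs locally. Alice's two qubits get the empty address.
* For $t\ge1$, party $j_t$ performs the receiving operation on all links with addresses in $[K]^t$, whether or not the sender used them.
* For $t<m$ and each $\alpha\in[K]^t$, party $j_t$ inserts the two qubits with address $\alpha$ into the link with address $(\alpha,X_{j_t})$.
* For each $\alpha\in[K]^m$, party $j_m$ checks whether $(\alpha,X_{j_m})=(\tilde X_{j_0},\dots,\tilde X_{j_m})$ for some $\tilde X\in[K]^C$, which is then unique. If so, it performs Alice's measurement for row $g(\tilde X)$ on the qubits with address $\alpha$. Otherwise it measures row $1$.

Bob's two qubits are relayed in the same way over separate links, using $K'$, $Y$ and $g'$. All operations are local. Each party outputs all its strings and measurement results, listed by relay, step $t$ and address $\alpha\in[K]^t$.

We now define the winning condition, which applies to any strategy with outputs of this format. Let $R_t$ be the entry in the output of $j_t$ for Alice's relay, step $t$ and address $(X_{j_0},\dots,X_{j_{t-1}})$. It takes at most $q$ values, whatever $K$ is. Put $R=(R_0,\dots,R_m)$, and define $R'$ likewise for Bob's relay, using $Y$.

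From $R$, compute the product of the Pauli operators assigned to the $m$ links by Lemma 2. Flip each of the three final results whose observable anticommutes with this product. The number of flips is even, so we obtain a valid answer $u(x,R)$. Define $u'(y,R')$ in the same way. The game is won if these answers win the magic square game for $(x,y)$. We write $w(x,y,R,R')\in\{0,1\}$ for the indicator of this event.

In the quantum strategy, $R$ and $R'$ are the entries along the routes actually taken by the original qubits. At the end of these routes, row $g(X)$ and column $g'(Y)$ are measured. The parties therefore win unless one of $2m$ links fails, which has probability at most $2m\gamma\le0.01$. This proves part 1.

### 3. The classical bound

Call a map $c=(c_1,\dots,c_k)$ on $[K]^k$ *$Q$-blind* if each $c_i$ takes at most $Q$ values and does not depend on the $i$th coordinate. The next lemma is a form of the standard fact that random functions have small discrepancy in multiparty communication complexity; see Ref. [17] for this notion.

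**Lemma 3.** Fix $k$, $Q$ and $\delta>0$. For all sufficiently large $K$ there is $g:[K]^k\to[3]$ with the following property. For every $Q$-blind map $c$ and every $f:[3]\times[K]^k\to[0,1]$, there are points with $c(X^1)=c(X^2)=c(X^3)$ such that, for uniform $X$,

$$\mathbb E_Xf(g(X),X)\le\delta+\frac13\sum_{x=1}^3f(x,X^x).$$

*Proof.* We may assume that each $c_i$ has values in $[Q]$. Choose $g$ uniformly at random. For fixed $c$ and $B\subseteq[3]\times[Q]^k$, consider

$$\mathbb E_X\Big[\mathbf 1_B(g(X),c(X))-\frac13\sum_x\mathbf 1_B(x,c(X))\Big].$$

This is an average of $K^k$ independent centred variables, each confined to an interval of length one. By Hoeffding's inequality it exceeds $\delta$ with probability at most $e^{-2\delta^2K^k}$. There are at most $Q^{kK^{k-1}}2^{3Q^k}$ pairs $(c,B)$, so for large $K$ some $g$ avoids all these events.

For this $g$, the law of $(g(X),c(X))$ is within distance $\delta$ of the law of $(x,c(X))$, with $x$ uniform and independent of $X$. For $\xi$ in the range of $c$, put $f^*(x,\xi)=\max\{f(x,X):c(X)=\xi\}$. Then

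$$\mathbb E f(g(X),X)\le\mathbb E f^*(g(X),c(X))\le\delta+\max_\xi\frac13\sum_xf^*(x,\xi).$$

Take $X^x$ to attain $f^*(x,\xi)$ for the best $\xi$. $\square$

Set $\delta=1/180$. First choose $K\ge2$ and $g$ by Lemma 3 with $Q=q^{3(2N+1)}$. Then choose $K'$ and $g'$ with $Q'=q^{(2N+1)K^N}$. We take $K$ and $K'$ large enough for all $k=|C|\le N$, so that $Z$ does not depend on $C$.

Consider a strategy as in part 2, with winning probability $\omega$. The output of $j_t$ does not depend on $z_{\pi(j_t)}$, and the entry $R_t$ is selected from it using only $X$. So $R_t(X,Y)$ does not depend on $Y_{\pi(j_t)}$. Likewise, $R'_t(X,Y)$ does not depend on $X_{\pi(j_t)}$.

Grouping the steps $t$ by the value of $\pi(j_t)$, we see that the full table $Y\mapsto(R(X,Y))_{X\in[K]^C}$ is $Q'$-blind. Apply Lemma 3 to $g'$, this table, and

$$f(y,Y)=\mathbb E_X\,w\big(g(X),y,R(X,Y),R'(X,Y)\big).$$

We obtain $Y^1,Y^2,Y^3$ such that $\bar R(X):=R(X,Y^y)$ does not depend on $y$, and

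$$\omega\le\delta+\mathbb E_X\,\frac13\sum_yw\big(g(X),y,\bar R(X),R'(X,Y^y)\big).$$

The map $X\mapsto(R'(X,Y^y))_{y\in[3]}$ is $Q$-blind. Applying Lemma 3 to $g$ and this map gives $X^1,X^2,X^3$ such that $\bar R'(y):=R'(X^x,Y^y)$ does not depend on $x$, and

$$\omega\le2\delta+\frac19\sum_{x,y}w\big(x,y,\bar R(X^x),\bar R'(y)\big).$$

In the last sum, Alice's answer depends only on $x$ and Bob's only on $y$. Hence $\omega\le2\delta+8/9=0.9$, which proves Theorem 1. $\square$

## Appendix C: Removing the inputs. Proof of Result 2(ii)

### 1. The quantum distribution

Let $M$ be a large integer, and let $\Phi$ be the set of all tuples $\varphi=(\varphi_1,\dots,\varphi_N)$ of maps $\varphi_j:[M]\to Z$. Each party draws a private uniform *label* $\ell_j\in[M]$.

For every $C\in\mathcal C$ and every $\varphi\in\Phi$, the parties in $C$ play a separate copy of the game of Theorem 1, with fresh Werner pairs and with inputs $z_j=\varphi_j(\ell_j)$. A similar device, running one test for every seed of an extractor, is used for randomness amplification in Ref. [18].

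The output $a_j$ consists of $\ell_j$ and the outputs of $A_j$ in all the copies. The whole local procedure is one fixed measurement. This defines $P_Q$.

For any list of outputs, let $s_C$ be the fraction of $\varphi\in\Phi$ for which the copy $(C,\varphi)$ is won. The outputs *pass* if $s_C\ge0.95$ for all $C\in\mathcal C$. Under $P_Q$ the copies are independent given the labels, so Hoeffding's inequality gives

$$P_Q(\text{pass})\ge1-2^N\exp\big(-2(0.04)^2|Z|^{NM}\big).\tag{2}$$

### 2. Independent classical sources

We use the canonical Ramsey theorem of Erdős and Rado [19]. For all $n$ and $L$, and all sufficiently large $L'$, it states the following. For any map $c$ on increasing $n$-tuples from $[L']$, with arbitrary range, there are a set $B\subseteq[L']$ of size $nL$ and a set $T\subseteq[n]$ such that two increasing tuples from $B$ have the same image exactly when they agree at the positions in $T$.

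Cutting $B$ into $n$ consecutive blocks gives a product version. Any map $c$ on $[L']^n$ admits a box $B_1\times\dots\times B_n$ with $|B_i|=L$, and a set $T$, such that on this box $c(b)=c(b')$ if and only if $b_T=b'_T$. This property is inherited by smaller boxes. By iteration, for large enough $L'$ one box of side $L$ works for $N$ given maps, each with its own set $T$.

**Theorem 2.** For every $\eta>0$ there is $\theta>0$, independent of $M$, with the following property. Consider a classical model with product law $\nu$ on a network $\mathcal H$ that does not dominate $\mathcal G$. Let $W$ be a measurable set of source values on which the outputs pass. If

$$\nu(W\cap\{\ell_j=l\})\le\theta\quad\text{for all }j\in[N],\ l\in[M],$$

then $\nu(W)\le\eta$.

*Proof.* There are finitely many networks, so we may fix $\mathcal H$, with $n$ sources. Put $G=|Z|^N$ and choose $L>G$ such that

$$\frac{nG^2|Z|^{NG}}{L-1}\le10^{-4}.\tag{3}$$

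Take $L'$ from the product Ramsey theorem for $N$ maps, and set $\theta=\eta^{(L')^n}/\big(2N(L')^{2n}\big)$. None of these numbers depends on $M$. Suppose that $\nu(W)>\eta$.

*Step 1: a box inside $W$.* Draw $L'$ independent values of each source. Every $b\in[L']^{\mathcal H}$ selects one value per source, and thus a list of outputs.

We use the standard box argument for dense hypergraphs [20]. For $F\ge0$ and independent $\lambda,\zeta$, Jensen's inequality gives

$$\mathbb E\prod_{i=1}^{L'}F(\lambda^{i},\zeta)=\mathbb E_\zeta\big[(\mathbb E_\lambda F)^{L'}\big]\ge(\mathbb EF)^{L'},$$

where the $\lambda^i$ are independent copies of $\lambda$. Start from the indicator of $W$ and apply this to one source at a time. It follows that all points of the box lie in $W$ with probability at least $\eta^{(L')^n}$.

Two points that differ in every coordinate are independent samples of $\nu$. The probability that both lie in $W$ and have the same label $\ell_j$ is $\sum_l\nu(W\cap\{\ell_j=l\})^2\le\theta$. By the choice of $\theta$ and a union bound, there is a box inside $W$ in which any two such points have different labels $\ell_j$, for every $j$.

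*Step 2: each label determines a source value.* Pass to a smaller box, identified with $[L]^{\mathcal H}$, with sets $T_j\subseteq\mathcal H$ such that

$$\ell_j(b)=\ell_j(b')\iff b_{T_j}=b'_{T_j}.\tag{4}$$

By Step 1, each $T_j$ is nonempty. Choose $S(j)\in T_j$. Changing only the value of $S(j)$ changes $\ell_j$, so $j\in S(j)$. Lemma 1 now provides $C\in\mathcal C$ and $\pi$ with $j\notin S(\pi(j))$ for all $j\in C$.

Let $\chi(b,\varphi)$ indicate that the copy $(C,\varphi)$ is won at the point $b$. Every point of the box passes, so

$$\mathbb E\,\chi(b,\varphi)\ge0.95\quad\text{for independent uniform }b\text{ and }\varphi.\tag{5}$$

*Step 3: embedding the game in the box.* For each source let $J_S=\{j:S(j)=S\}$, which may be empty. An *embedding* $\beta$ is a family of injective maps $\beta_S:Z^{J_S}\to[L]$. It sends $z\in Z^N$ to the point $\beta(z)$ with coordinates $\beta_S(z_{J_S})$. Say that $\varphi$ *fits* $\beta$ if

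$$\varphi_j\big(\ell_j(\beta(z))\big)=z_j\quad\text{for all }z\in Z^N,\ j\in[N].$$

These conditions fix at most $NG$ entries of $\varphi$. They are consistent: by (4), equal labels $\ell_j$ imply equal coordinates at $S(j)$, and hence equal $z_j$.

If $\varphi$ fits $\beta$, the copy $(C,\varphi)$ has inputs $(z_j)_{j\in C}$ at the point $\beta(z)$. Changing $z_{\pi(j)}$ changes only the source $S(\pi(j))$, which $A_j$ does not receive. So for fixed values of $z$ outside $C$, we have a strategy covered by part 2 of Theorem 1. Hence $\mathbb E_z\,\chi(\beta(z),\varphi)\le0.9$.

Now draw $\beta$ and $z$ independently and uniformly, put $b=\beta(z)$, and draw $\varphi$ uniformly among the tuples that fit $\beta$. Under this *planted* law,

$$\mathbb E\,\chi(b,\varphi)\le0.9.\tag{6}$$

*Step 4: the planted law is nearly uniform.* Under the planted law the pair $(b,z)$ is uniform. Condition on it. Let $\tau$ be the uniform law on those $\varphi$ with $\varphi_j(\ell_j(b))=z_j$ for all $j$. Averaging $\tau$ over $z$ gives the uniform law on $\Phi$.

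The conditional planted law of $\varphi$ has density $f=\mathbb E_\beta f_\beta$ with respect to $\tau$. Here $\beta$ is uniform among embeddings with $\beta(z)=b$, and

$$f_\beta(\varphi)=\frac{\mathbf 1[\varphi\text{ fits }\beta]}{\tau(\varphi\text{ fits }\beta)},\qquad\mathbb E_\tau f_\beta=1,\qquad f_\beta\le|Z|^{NG}.$$

Take two independent such embeddings $\beta,\beta'$. Call them *separated* if, for every $S$, the images of $\beta_S$ and $\beta'_S$ meet only in $b_S$. Each image has at most $G$ other elements, each uniform on $[L]\setminus\{b_S\}$. So the embeddings fail to be separated with probability at most $nG^2/(L-1)$.

Suppose that they are separated, and that a point in the image of $\beta$ has the same label $\ell_j$ as a point in the image of $\beta'$. By (4) the two points agree on $T_j$. They must then agree with $b$ on $T_j$, so their label is $\ell_j(b)$. Therefore, apart from the entries already fixed by $\tau$, the two embeddings constrain disjoint entries of $\varphi$. This gives $\mathbb E_\tau f_\beta f_{\beta'}=1$.

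For all other pairs, $\mathbb E_\tau f_\beta f_{\beta'}\le|Z|^{NG}$. By (3),

$$\mathbb E_\tau(f-1)^2=\mathbb E_{\beta,\beta'}\mathbb E_\tau f_\beta f_{\beta'}-1\le10^{-4}.$$

Hence $\mathbb E_\tau|f-1|\le0.01$ for every $(b,z)$. The expectations in (5) and (6) thus differ by at most $0.01$, a contradiction. $\square$

### 3. Correlated sources and total variation distance

Choose $\kappa>1$ such that

$$\frac{N+3}{\kappa}+\frac{I+1}{\log_2\kappa}\le\varepsilon.$$

Let $\theta$ be given by Theorem 2 for $\eta=\kappa^{-2}$. Choose $M\ge\kappa^2/\theta$, large enough that (2) gives $P_Q(\text{pass})\ge1-1/\kappa$. These choices do not depend on $\mathcal H$.

Let $P_L$ come from a model on a network that does not dominate $\mathcal G$, with source law $\mu$ and $D(\mu\|\nu)\le I$. Call a value $l$ *heavy* for party $j$ if $P_L(\ell_j=l)>\kappa/M$. Let $\mathcal E$ be the event that the outputs pass and no party's label is heavy. Each party has at most $M/\kappa$ heavy values, and the labels are uniform under $P_Q$. Thus

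$$P_Q(\mathcal E)\ge1-\frac{N+1}{\kappa}.$$

Let $h=d\mu/d\nu$. We have $\mu(h<1/\kappa)\le1/\kappa$. Since $-t\log_2t\le1$ on $[0,1]$, we also have $\mathbb E_\mu\max(\log_2h,0)\le I+1$. Markov's inequality then gives $\mu(h>\kappa)\le(I+1)/\log_2\kappa$.

Let $W$ be the set of source values for which $\mathcal E$ occurs and $1/\kappa\le h\le\kappa$. No heavy label occurs on $W$, so for all $j$ and $l$,

$$\nu(W\cap\{\ell_j=l\})\le\kappa\,\mu(W\cap\{\ell_j=l\})\le\kappa^2/M\le\theta.$$

Theorem 2, applied to the same response functions with the product law $\nu$, gives $\nu(W)\le\kappa^{-2}$. Hence $\mu(W)\le1/\kappa$, and

$$P_L(\mathcal E)\le\frac2\kappa+\frac{I+1}{\log_2\kappa}.$$

It follows that $d(P_Q,P_L)\ge P_Q(\mathcal E)-P_L(\mathcal E)\ge1-\varepsilon$. $\square$

## Appendix D: Entanglement and specific networks. Proof of Results 2' and 3

### 1. Result 2'

In a quantum model of $P_Q$ on $\mathcal H$, replace each $\rho_S$ by a fully separable state $\sigma_S$ and keep the measurements. The resulting distribution $P_L$ is local on $\mathcal H$, because each source can send a classical description of a product state. Additivity of the relative entropy, data processing, and the Bretagnolle–Huber inequality $D\ge-\log_2(1-d^2)$ give

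$$\sum_SD(\rho_S\|\sigma_S)\ge D(P_Q\|P_L)\ge-\log_2\big(1-(1-\varepsilon)^2\big)\ge\log_2\frac1{2\varepsilon}.$$

Taking the infimum over the $\sigma_S$ proves the claim. $\square$

### 2. Result 3

By Result 2, it suffices to decide whether $\mathcal H$ dominates $\mathcal G$.

*Condition (a).* The treedepth of a connected graph is one plus the minimum, over deleted vertices, of the largest treedepth of a remaining component [5]. By induction, a path with $k$ vertices has treedepth $\lceil\log_2(k+1)\rceil$. Deleting any vertex of the ring leaves a path with $N-1$ vertices, so the ring has treedepth $1+\lceil\log_2N\rceil$. A dominating network therefore has a source of at least this size. Conversely, the branches of an optimal forest form a dominating network with no larger source.

*Condition (b).* In an elimination forest of the ring, both neighbours of a leaf are its ancestors. So every branch has at least three vertices. Every party lies on a branch, and hence, in a dominating network, receives a source that reaches at least three parties.

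*Condition (c).* Suppose that $1$ is an ancestor of $2$. Since $3$ is an ancestor or a descendant of $2$, the set $\{1,2,3\}$ lies on a branch. If instead $2$ is an ancestor of $1$, the same argument places $\{N,1,2\}$ on a branch.

*Sharpness of (b) and (c).* For $N\ge4$, take the tree with root $1$ and single child $3$, and attach to $3$ both the leaf $2$ and the path $4,\dots,N$. This is an elimination forest of the ring, with branches $\{1,2,3\}$ and $[N]\setminus\{2\}$. In the network with these two sources, $A_2$ receives only one tripartite source, and no source contains $\{N,1,2\}$. The mirror image handles the other half of (c).

*Fully connected network.* If all pairs of parties are neighbours, every elimination forest is a path through all $N$ vertices. So $\mathcal H$ dominates $\mathcal G$ exactly when $[N]$ is one of its sources. $\square$
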